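\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cBiext}{\mathcal{B}iext}
\newcommand{\h}{\mathrm{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\pic}{\mathcal{P}}
\newcommand{\qic}{\mathcal{Q}}
\newcommand{\gic}{\mathcal{G}}
\newcommand{\bic}{\mathcal{B}}
\newcommand{\eic}{\mathcal{E}}
\newcommand{\jic}{\mathcal{J}}
\newcommand{\mic}{\mathcal{M}}
\newcommand{\tic}{\mathcal{T}}
\newcommand{\xic}{\mathcal{X}}
\newcommand{\wB}{\widetilde{\mathcal{B}}}

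\begin{document}

\title[Biextensions and bilinear cocycles]{Biextensions of Picard stacks\\ and\\ bilinear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bS$ be a site and let $\pic,\qic,\gic$ be strictly commutative Picard $\bS$-stacks. We give a short proof of Bertolin's theorem that the biextensions of $(\pic,\qic)$ by $\gic$, their arrows and their 2-arrows are classified by the groups $\Ext^i([\pic]\Lot[\qic],[\gic])$ for $i=1,0,-1$. We show that a biextension amounts to a bilinear cocycle on the nerve of a presentation of $\pic\times\qic$, with values in an injective resolution of $[\gic]$. Neither the canonical resolution of a Picard stack nor the classification of extensions is needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\bS$ be a site. For abelian sheaves $P,Q,G$ on $\bS$, Grothendieck identified the isomorphism classes of biextensions of $(P,Q)$ by $G$ with $\Ext^1(P\Lot Q,G)$, and the automorphisms of a biextension with $\Ext^0(P\Lot Q,G)$ (\cite{SGA7} Expos\'e VII 3.6.5). In \cite{Be} Bertolin extended this result to strictly commutative Picard $\bS$-stacks $\pic,\qic,\gic$. Here biextensions form a 2-category ${\cBiext}(\pic,\qic;\gic)$, and there are three groups to compute:
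\begin{itemize}
\item ${\cBiext}^1(\pic,\qic;\gic)$, the biextensions up to equivalence;
\item ${\cBiext}^0(\pic,\qic;\gic)$, the endomorphisms of any one biextension up to isomorphism;
\item ${\cBiext}^{-1}(\pic,\qic;\gic)$, the automorphisms of any one such endomorphism.
\end{itemize}
Write $[\pic]$ for the complex attached to $\pic$ by Deligne's dictionary. The purpose of this paper is to give a simpler proof of

\begin{thm}[\cite{Be} Theorem 0.1]\label{main}
For any site $\bS$ and any strictly commutative Picard $\bS$-stacks $\pic,\qic,\gic$, there are group isomorphisms

(a) ${\cBiext}^1(\pic,\qic;\gic)\cong\Ext^1\big([\pic]\Lot[\qic],[\gic]\big)$,

(b) ${\cBiext}^0(\pic,\qic;\gic)\cong\Ext^0\big([\pic]\Lot[\qic],[\gic]\big)$,

(c) ${\cBiext}^{-1}(\pic,\qic;\gic)\cong\Ext^{-1}\big([\pic]\Lot[\qic],[\gic]\big)$.
\end{thm}

The proof in \cite{Be} follows Grothendieck's method. It resolves $\pic$ and $\qic$ partially by the free Picard stacks on their cartesian powers, attaches an auxiliary 2-category $\Psi$ to a complex of Picard stacks, and computes the invariants of $\Psi$ using the theory of extensions of \cite{Be10}. It then matches the summands of the tensor product of the two resolutions with the data of a biextension. Bertolin and Tatar lengthen the resolution in \cite{BT} and indicate the same route for Picard 2-stacks. For abelian sheaves, Wise defines biextensions by the tensor--Hom adjunction, and again uses free resolutions to recover the geometrical definition (\cite{W} \S 14).

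We resolve $\gic$ instead. Over a pair of sheaves, one of them flat, every biextension by a two-term complex of injectives splits; one sees this by splitting one variable at a time. So after enlarging $\gic$, a biextension becomes trivial over flat sheaves of objects of $\pic$ and $\qic$. Its descent datum is then a cocycle whose components are ordinary bilinear maps, and by the Eilenberg--Zilber theorem such cocycles compute $\Ext^1([\pic]\Lot[\qic],[\gic])$. The same description gives (b) and (c). It also shows that every biextension has a model in which all the constraints are identities.

The ingredients are classical. Fixing one variable and considering the splittings in the other is the idea behind the exact sequence of \cite{SGA7} Expos\'e VIII (1.1.4). The use of injectives to make additive functors strict is due to Deligne (\cite{SGA4} Expos\'e XVIII 1.4.16). Our cocycles are a bilinear, abelian version of Breen's cocycles for torsors under a gr-stack (\cite{B90} \S 6). The proof quotes only Deligne's dictionary, the formal properties of torsors and standard homological algebra. It uses no theorem of \cite{Be} or \cite{Be10}, nor the case of sheaves.

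One point of the definition has to be made explicit. In \cite{Be} \S 5 the two laws of a biextension are related by an isomorphism $\beta$, whose coherence is not spelled out. We take $\beta$ to be part of the structure, coherent with both laws and respected by morphisms. Remark \ref{rem:beta} shows that the statement would be false otherwise.

The plan is the following. Sections 1 and 2 contain the definitions and the facts that we quote. Section 3 proves the splitting result. In Section 4 we define the complex $C$ of bilinear cochains and compute its cohomology. In Section 5 we describe biextensions and their arrows by means of $C$, and in Section 6 we deduce Theorem \ref{main}.

\section*{Notation}

All Picard stacks are strictly commutative Picard $\bS$-stacks, with associativity and commutativity constraints $\sigma$ and $\tau$. An abelian sheaf is regarded as a Picard stack with only identity arrows. We write $\cD(\bS)$ for the derived category of abelian sheaves, $\Ext^i(K,L)$ for $\Hom_{\cD(\bS)}(K,L[i])$, and $\uHom$ for the sheaf of homomorphisms. Elements of sheaves and objects of stacks are local sections, and all formulas are understood to commute with restriction. The numbering of \cite{Be} is that of the arXiv text.

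\section{Picard stacks and torsors}

A complex $K=[K^{-1}\stackrel{d}{\to}K^0]$ of abelian sheaves defines a pre-stack. Its objects are the $u\in K^0$, and its arrows $u\to v$ are the $a\in K^{-1}$ with $v=u+da$. The associated stack is a Picard stack $st(K)$. We quote from \cite{SGA4} Expos\'e XVIII 1.4.11--1.4.17:
\begin{itemize}
\item[(D1)] Every Picard stack is equivalent to some $st(K)$. The isomorphism classes of additive functors $st(K)\to st(L)$ are identified with $\Hom_{\cD(\bS)}(K,L)$, compatibly with composition.
\item[(D2)] If $L^{-1}$ is injective, the pre-stack of $L$ is already a stack, and every additive functor $st(K)\to st(L)$ is isomorphic to one given by a morphism of complexes. Morphisms between two additive functors of this form are the homotopies.
\end{itemize}

Let $\gic$ be a Picard stack. A \textbf{$\gic$-torsor} is a stack $\tic$ with a coherent action $(w,t)\mapsto w+t$ of $\gic$ which is locally equivalent to $\gic$ acting on itself. We identify left and right actions by means of $\tau$, and we omit the constraints of the action from formulas. Morphisms and 2-morphisms of torsors are the equivariant ones. We use the following formal properties (see \cite{B90} \S 6).
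\begin{itemize}
\item[(T1)] A morphism of torsors is an equivalence. If $t$ is a global object of $\tic$, evaluation at $t$ is an equivalence between the morphisms of torsors $\tic\to\tic'$ and the global objects of $\tic'$.
\item[(T2)] An additive functor $W:\gic\to\gic'$ defines a $\gic'$-torsor $W_*\tic$, with a universal $W$-equivariant morphism $\tic\to W_*\tic$. One has $W_*\gic=\gic'$, and this \textbf{push-down} is transitive and commutes with products.
\end{itemize}
The \textbf{contracted product} $\tic\wedge\tic'$ is the push-down of $\tic\times\tic'$ along the law of $\gic$. By (T2) it commutes with $W_*$.

A \textbf{$\gic$-torsor over a stack $\xic$} is a stack over $\xic$ with a fibrewise action of $\gic$ whose fibres $\tic_x$ are torsors. An arrow $f:x\to y$ of $\xic$ induces a morphism of torsors $f_*:\tic_x\to\tic_y$. An arrow $t\to t'$ over $f$ is the same as an arrow $f_*t\to t'$ of $\tic_y$. Properties (T1) and (T2) hold over $\xic$, with sections in place of global objects.

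\section{The 2-category of biextensions}

Extensions enter the definition of biextension in \cite{Be} \S 5 as torsors with a law, and we use them in this form. An \textbf{extension} of $\pic$ by $\gic$ is a $\gic$-torsor $\eic$ over $\pic$ equipped with
\begin{itemize}
\item a morphism of torsors $+:\eic_p\wedge\eic_{p'}\to\eic_{p+p'}$ over $\pic\times\pic$;
\item 2-morphisms of torsors $\sigma$ and $\tau$, lying over those of $\pic$, which satisfy the pentagon and hexagon axioms, $\tau\circ\tau=1$ and $\tau_{b,b}=1$.
\end{itemize}
By (T1) translations are equivalences, so $\eic$ is a Picard stack. Its neutral object is unique up to a unique isomorphism. Hence it exists globally, and the resulting trivialization of $\eic_0$ need not be listed among the data.

\begin{defn}\label{def:biext}
A \textbf{biextension} of $(\pic,\qic)$ by $\gic$ is a $\gic$-torsor $\bic$ over $\pic\times\qic$ with a structure $(+_1,\sigma_1,\tau_1)$ of extension of $\pic$ over the base $\qic$, a structure $(+_2,\sigma_2,\tau_2)$ of extension of $\qic$ over the base $\pic$, and a 2-morphism of torsors
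\[
\beta:(b_{11}+_2b_{12})+_1(b_{21}+_2b_{22})\longrightarrow(b_{11}+_1b_{21})+_2(b_{12}+_1b_{22}),
\]
where $b_{ij}\in\bic_{p_i,q_j}$. The two structures are required to be compatible:
\begin{itemize}
\item[(B1)] $\beta$ makes the functor $+_1$ additive with respect to $+_2$;
\item[(B2)] $\beta^{-1}$ makes the functor $+_2$ additive with respect to $+_1$.
\end{itemize}
\end{defn}

Explicitly, if $M$ denotes the functor $+_1$, condition (B1) reads
\[
\sigma_2\circ(\beta+_21)\circ\beta=(1+_2\beta)\circ\beta\circ M(\sigma_2),\qquad
\tau_2\circ\beta=\beta\circ M(\tau_2).
\]
The two corresponding equations in (B2) can also be read as saying that $\sigma_1$ and $\tau_1$ are morphisms of additive functors with respect to $+_2$. A coherent interchange isomorphism is likewise required in \cite{AG} Definition 5.1.

The arrows of ${\cBiext}(\pic,\qic;\gic)$ are the morphisms of torsors $F$ over $\pic\times\qic$ equipped with 2-morphisms of torsors $F(b+_ib')\to Fb+_iFb'$ for $i=1,2$. These \emph{additivity constraints} must commute with $\sigma_i$, $\tau_i$ and $\beta$. The 2-arrows are the 2-morphisms of torsors which commute with the additivity constraints. By (T1) every arrow is an equivalence.

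Biextensions can be pulled back along additive functors in $\pic$ and in $\qic$. They can also be pushed down along $W:\gic\to\gic'$, by applying (T2) to all the data. Indeed, the axioms are equalities of 2-morphisms of torsors, except for $\tau_{b,b}=1$; and this one survives because the objects of $W_*\bic$ are locally of the form $w+b$, where $\tau_{w+b,w+b}=\tau_{w,w}+\tau_{b,b}=1$. The \textbf{sum} of two biextensions is their contracted product (\cite{Be} Definition 6.3). Its neutral object is the \textbf{trivial} biextension $\gic\times\pic\times\qic$.

A \textbf{biadditive section} of $\bic$ is a section $s$ over $\pic\times\qic$ with isomorphisms
\[
s(p+p',q)\to s(p,q)+_1s(p',q),\qquad s(p,q+q')\to s(p,q)+_2s(p,q'),
\]
which make $s$ additive in each variable, and such that the two resulting expansions of $s(p+p',q+q')$ correspond under $\beta$. The biadditive sections of the trivial biextension are the biadditive functors $\pic\times\qic\to\gic$.

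\begin{lem}\label{lem:section}
Sending $s$ to $(w,p,q)\mapsto w+s(p,q)$ is an equivalence from the groupoid of biadditive sections of $\bic$ to the groupoid of arrows from the trivial biextension to $\bic$. The same holds for additive sections of an extension.
\end{lem}

\begin{proof}
By (T1), a morphism from the trivial torsor is given by its value at $w=0$. So are its additivity constraints, which are 2-morphisms of torsors whose source is a contracted product of trivial torsors. Each axiom for an arrow or a 2-arrow is an equality between 2-morphisms of this kind. It therefore holds if and only if it holds when all the $w$ are $0$, where it is the corresponding axiom for sections.
\end{proof}

\begin{rem}\label{rem:beta}
The conditions on $\beta$ cannot be omitted. On the one-point site take $\pic=\qic=\ZZ$ and $\gic=st(\ZZ[1])$, so that the right-hand sides of (a) and (b) vanish.

Give the identity functor of the trivial biextension the constraint $pp'q^2$ for $+_1$ and the constraint $0$ for $+_2$. It is additive for each law, but it fails by $2pp'qq'$ to commute with $\beta$, so it is not isomorphic to the identity arrow. Admitting it would contradict (b).

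Next, give the trivial torsor its trivial laws and $\beta=p^2p'qq'$. This violates (B2), since it is not symmetric in $p,p'$, so it is not equivalent to the trivial biextension. Admitting it would contradict (a).
\end{rem}

\section{Biextensions by a complex of injectives}

In this section $J=[J^{-1}\to J^0]$ is a complex of injective sheaves and $\jic=st(J)$. Recall that injective sheaves remain injective on each localized site $\bS/U$.

\begin{lem}\label{lem:ext}
Every extension $\eic$ of an abelian sheaf $A$ by $\jic$ has an additive section.
\end{lem}

\begin{proof}
Write $\eic=st(K)$. Since $A$ is a sheaf, the projection comes from an epimorphism $K^0\to A$ which kills $dK^{-1}$. This gives an exact sequence of complexes $0\to N\to K\to A\to0$ with $st(N)=\eic_0$. The neutral object is an additive section of $\eic_0$, viewed as an extension of $0$. So $\eic_0\simeq\jic$ by Lemma \ref{lem:section}, and $N\cong J$ in $\cD(\bS)$.

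Now $\Ext^1(A,J)=\h^1(\Hom(A,J))=0$. Hence $K\to A$ has a right inverse in $\cD(\bS)$, and by (D1) this comes from an additive section.
\end{proof}

\begin{prop}\label{prop:split}
Let $A,A'$ be abelian sheaves and let $\bic$ be a biextension of $(A,A')$ by $\jic$. In (i) and (ii) assume that $A$ or $A'$ is flat.

(i) $\bic$ has a biadditive section.

(ii) If $s$ and $t$ are biadditive sections, then $t$ is isomorphic to $m+s$, as a biadditive section, for some bilinear map $m:A\times A'\to J^0$.

(iii) Let $s$ be a biadditive section and let $m,m':A\times A'\to J^0$ be bilinear. The isomorphisms of biadditive sections $m+s\to m'+s$ are given by the bilinear maps $k:A\times A'\to J^{-1}$ with $dk=m'-m$.
\end{prop}

\begin{proof}
In (ii) and (iii), Lemma \ref{lem:section} allows us to suppose that $\bic$ is trivial and $s=0$. Then (iii) is immediate: a morphism $m\to m'$ is a map $k$ with $dk=m'-m$, and it commutes with the additivity constraints exactly when it is bilinear.

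For (i) and (ii) we may assume that $A'$ is flat. The two terms of the complex $\uHom(A',J)$ are then injective, because $\Hom(-,\uHom(A',J^n))=\Hom(-\otimes A',J^n)$ is exact. By (D2), applied on each $\bS/U$, the Picard stack $\mic=st(\uHom(A',J))$ is the stack of additive functors $A'\to\jic$.

A biadditive functor $t:A\times A'\to\jic$ is thus an additive functor $A\to\mic$. By (D2) it is isomorphic to one given by a homomorphism $A\to\uHom(A',J^0)$. This proves (ii).

For (i), let $\eic$ be the stack of pairs $(a,s)$, where $a\in A$ and $s$ is an additive section of the extension $(\bic_{a,-},+_2)$ of $A'$ by $\jic$. Such sections exist by Lemma \ref{lem:ext}, and by Lemma \ref{lem:section} they form a torsor under $\mic$. So $\eic$ is an $\mic$-torsor over $A$. Put
\[
(a_1,s_1)+(a_2,s_2)=(a_1+a_2,\;s_1+_1s_2).
\]
The section $s_1+_1s_2$ is additive by (B1). For $\varphi_1,\varphi_2\in\mic$, the equivariance isomorphism
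\[
(\varphi_1+s_1)+_1(\varphi_2+s_2)\cong(\varphi_1+\varphi_2)+(s_1+_1s_2)
\]
is an isomorphism of additive sections, because $\beta$ is a 2-morphism of torsors. By (B2), $\sigma_1$ and $\tau_1$ give isomorphisms of additive sections, that is, arrows of $\eic$. The axioms for these data hold because they hold in $\bic$ at each point of $A'$. Therefore $\eic$ is an extension of $A$ by $\mic$.

By Lemma \ref{lem:ext}, applied now to $\mic$, there is an additive section $a\mapsto(a,s_a)$. The section $(a,a')\mapsto s_a(a')$ of $\bic$ is additive in each variable. It is compatible with $\beta$ because the constraint $s_{a_1+a_2}\to s_{a_1}+_1s_{a_2}$ is an arrow of $\eic$.
\end{proof}

\section{The complex $C$ and its homological interpretation}

From now on we fix $\pic,\qic,\gic$. We may assume that $\pic=st(P)$ and $\qic=st(Q)$ with $P^0$ and $Q^0$ flat: replace $P^0$ by the free abelian sheaf $\ZZ[P^0]$ and $P^{-1}$ by $P^{-1}\times_{P^0}\ZZ[P^0]$, and do the same for $Q$. Choose an injective resolution $I=[I^{-1}\to I^0\to I^1\to\cdots]$ of $[\gic]$, and put
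\[
\jic=st[I^{-1}\to I^0].
\]
We identify $\gic$ with the full substack of $\jic$ formed by the $w\in I^0$ with $dw=0$.

Let $P_\bullet$ be the nerve of the pre-stack of $P$. Thus $P_n=P^0\oplus(P^{-1})^n$ is the abelian sheaf of strings of $n$ composable arrows. Define $Q_\bullet$ in the same way and put $X_n=P_n\times Q_n$. Then $\pic\times\qic$ is the stack associated to the sheaf of groupoids with objects $X_0$ and arrows $X_1$.

A \textbf{bilinear $n$-cochain} is a family $c=(c_0,\dots,c_{n+1})$ of bilinear maps $c_j:X_j\to I^{n-j}$. These form a complex
\[
C^n=\bigoplus_{j=0}^{n+1}\Hom(P_j\otimes Q_j,I^{n-j}),\qquad Dc=dc+(-1)^n\delta c\quad(c\in C^n),
\]
where $\delta$ is the alternating sum of the pull-backs by the face maps. For arrows $x\stackrel{f}{\to}y\stackrel{g}{\to}z$ we have $\delta c_0(f)=c_0(y)-c_0(x)$ and $\delta c_1(f,g)=c_1(g)-c_1(gf)+c_1(f)$. The complex $C$ begins in degree $-1$, and for $k\in C^{-1}$ and $h\in C^0$,
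\begin{equation}\label{eq:D}
Dk=(dk,\,-\delta k),\qquad Dh=(dh_0,\;dh_1+\delta h_0,\;\delta h_1).
\end{equation}
An element $c=(c_0,c_1,c_2)$ of $C^1$ is a cocycle if and only if
\begin{equation}\label{eq:cocycle}
dc_0=0,\qquad dc_1=\delta c_0,\qquad dc_2=\delta c_1,\qquad\delta c_2=0.
\end{equation}

\begin{prop}\label{prop:C}
$\h^i(C)\cong\Ext^i([\pic]\Lot[\qic],[\gic])$ for $i\leq1$.
\end{prop}

\begin{proof}
Let $T$ be the chain complex of the simplicial sheaf $j\mapsto P_j\otimes Q_j$, placed in degrees $\leq0$. Up to signs $C$ is the complex $\Hom^\bullet(T,I)$, so $\h^i(C)=\Ext^i(T,[\gic])$.

The chain complex of a degreewise tensor product of simplicial abelian groups is naturally quasi-isomorphic to the tensor product of their normalized complexes (the normalization and Eilenberg--Zilber theorems, \cite{ML} Chapter VIII, Theorems 6.1 and 8.1). The normalized complexes of $P_\bullet$ and $Q_\bullet$ are $P$ and $Q$. Applying this to sections and sheafifying, we get $T\cong P\otimes Q$ in $\cD(\bS)$.

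Finally consider a distinguished triangle $N\to P\Lot Q\to P\otimes Q\to N[1]$. Since $P^0$ and $Q^0$ are flat, the stupid filtrations of $P$ and $Q$ show that $N$ is the term $(\tau_{\leq-1}(P^{-1}\Lot Q^{-1}))[2]$, whose cohomology lies in degrees $\leq-3$. The cohomology of $[\gic]$ lies in degrees $\geq-1$. So $\Ext^i(N,[\gic])=0$ for $i\leq1$, and the long exact sequence gives the result.
\end{proof}

\section{Geometrical description of bilinear cocycles}

Let $\bic$ be a biextension of $(\pic,\qic)$ by $\gic$, and let $\wB$ be its push-down along $\gic\subset\jic$. The rule
\[
\nu(w+b)=dw\qquad(w\in\jic,\ b\in\bic)
\]
defines a morphism $\nu:\wB\to\ker(I^1\to I^2)$, additive for both laws, and $\bic$ is equivalent to the full substack $\nu=0$ of $\wB$. These assertions are local, and they are clear for a trivial torsor. Arrows and 2-arrows of biextensions extend to the push-downs, and the extended arrows commute with $\nu$.

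Now let $c\in C^1$ be a cocycle. We define a pre-stack over $\pic\times\qic$ as follows:
\begin{itemize}
\item the objects are the pairs $(x,u)\in X_0\times I^0$;
\item an arrow $(x,u)\to(y,v)$ is a pair $(f,a)$, where $f:x\to y$ is in $X_1$, $a\in I^{-1}$ and $v=u+c_1(f)+da$;
\item composition is given by $(g,b)\circ(f,a)=(gf,\;a+b+c_2(f,g))$.
\end{itemize}
The last two equations of (\ref{eq:cocycle}) say that the composite has the right target and that composition is associative. The identity of $(x,u)$ is $(1_x,-c_2(1_x,1_x))$, and all arrows are invertible. Let $\wB_c$ be the associated stack. The action of $\jic$ by translation of $u$ and $a$ makes it a $\jic$-torsor over $\pic\times\qic$.

For two objects, or two arrows, with the same component in $\qic$, define $+_1$ by adding the components in $\pic$ and the components in $I$. On objects,
\[
(p,q,u)+_1(p',q,u')=(p+p',q,u+u').
\]
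Define $+_2$ symmetrically. These are functors because $c_1$ and $c_2$ are bilinear. Since every $f\in X_1$ lifts to an arrow with any given source, it is enough to define them on these strict fibre products. With all the constraints $\sigma_i,\tau_i,\beta$ equal to identities, $\wB_c$ is a biextension by $\jic$. Over $X_0$ it has the biadditive section $x\mapsto(x,0)$.

By the first two equations of (\ref{eq:cocycle}), the function $\nu(x,u)=du-c_0(x)$ takes values in $\ker(I^1\to I^2)$ and is invariant under arrows. It is additive for both laws. Let $\bic_c$ be the full substack $\nu=0$. Its fibres are locally non-empty because $I$ is exact in degree 1. Hence $\bic_c$ is a biextension of $(\pic,\qic)$ by $\gic$. Its push-down is $\wB_c$, and the two meanings of $\nu$ agree.

\begin{prop}\label{prop:objects}
Every biextension $\bic$ of $(\pic,\qic)$ by $\gic$ is equivalent to some $\bic_c$.
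\end{prop}

\begin{proof}
We construct $c_0,c_1,c_2$ in turn. By Proposition \ref{prop:split} (i), the pull-back of $\wB$ to $X_0=P^0\times Q^0$ has a biadditive section $s$. Put $c_0=-\nu\circ s$. This map is bilinear and $dc_0=0$.

The laws and constraints of $\wB$ are functorial in $\pic\times\qic$. Therefore, as $f:x\to y$ varies in $X_1$, both $f_*s(x)$ and $s(y)$ are biadditive sections of the pull-back of $\wB$ to $X_1$ by the target map. We claim that there are a bilinear map $c_1:X_1\to I^0$ and arrows over $f$
\[
\theta_f:s(x)\longrightarrow c_1(f)+s(y)
\]
which form an isomorphism of biadditive sections.

For arrows of the form $(f',1)\in P_1\times Q_0$ this follows from Proposition \ref{prop:split} (ii), since $Q_0$ is flat. It follows likewise for arrows $(1,f'')\in P_0\times Q_1$. A general arrow factors as $(f',f'')=(1,f'')\circ(f',1)$, and the two factors define maps from $X_1$ to $P_0\times Q_1$ and to $P_1\times Q_0$ which are products of homomorphisms. Pulling back the two isomorphisms by these maps and composing them proves the claim. Applying $\nu$ to $\theta_f$ gives $dc_1=\delta c_0$.

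For $(f,g)\in X_2$, both $(1+\theta_g)\circ\theta_f$ and $\theta_{gf}$ are isomorphisms of biadditive sections over $X_2$, with the same source. By Proposition \ref{prop:split} (iii) there is a bilinear map $c_2:X_2\to I^{-1}$, with $dc_2=\delta c_1$, such that
\begin{equation}\label{eq:theta}
(1+\theta_g)\circ\theta_f=(c_2(f,g)+1)\circ\theta_{gf}.
\end{equation}
Expanding the composite of $\theta_{f_1},\theta_{f_2},\theta_{f_3}$ by (\ref{eq:theta}) in the two possible ways gives
\[
c_2(f_1,f_2)+c_2(f_2f_1,f_3)=c_2(f_2,f_3)+c_2(f_1,f_3f_2),
\]
that is, $\delta c_2=0$. So $c$ is a cocycle.

Define $\Phi:\wB_c\to\wB$ by $\Phi(x,u)=u+s(x)$ on objects, and let $\Phi(f,a)$ be the composite
\[
u+s(x)\xrightarrow{\;1+\theta_f\;}u+c_1(f)+s(y)\xrightarrow{\;a+1\;}v+s(y).
\]
By (\ref{eq:theta}) this is a functor, and it is $\jic$-equivariant by construction. Over $X_0$ it is the trivialization defined by $s$. By Lemma \ref{lem:section} it therefore carries additivity constraints which commute with $\sigma_i,\tau_i,\beta$ and with the action of $\jic$.

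It remains to see that these constraints are natural for all arrows. Every arrow is obtained from an arrow $(f,0)$ with source $(x,0)$ by the action of $\jic$. Naturality for the arrows $(f,0)$ says precisely that $\theta$ is an isomorphism of biadditive sections. So $\Phi$ is an arrow of biextensions. It commutes with $\nu$, hence restricts to an arrow $\bic_c\to\bic$, which is an equivalence by (T1).
\end{proof}

Let $c,c'$ be cocycles. For $h\in C^0$ consider the formulas
\[
F_h(x,u)=(x,\,u+h_0(x)),\qquad F_h(f,a)=(f,\,a-h_1(f)),
\]
from $\wB_c$ to $\wB_{c'}$. They preserve $\nu$, targets and composition if and only if, respectively,
\begin{equation}\label{eq:h}
c'_0-c_0=dh_0,\qquad c'_1-c_1=dh_1+\delta h_0,\qquad c'_2-c_2=\delta h_1.
\end{equation}
By (\ref{eq:D}) these equations together mean $c'-c=Dh$. When they hold, $F_h$ commutes strictly with the action and with both laws, and it defines an arrow $F_h:\bic_c\to\bic_{c'}$.

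\begin{prop}\label{prop:arrows}
(i) Every arrow $F:\bic_c\to\bic_{c'}$ is isomorphic to $F_h$ for some $h\in C^0$ with $Dh=c'-c$.

(ii) The 2-arrows $F_h\Rightarrow F_{h'}$ correspond bijectively to the $k\in C^{-1}$ with $Dk=h'-h$. Composition of 2-arrows corresponds to addition.
\end{prop}

\begin{proof}
(i) Extend $F$ to $\wB_c$. Then $x\mapsto F(x,0)$ is a biadditive section of $\wB_{c'}$ over $X_0$. By Proposition \ref{prop:split} (ii) it is isomorphic to $x\mapsto(x,h_0(x))$ with $h_0$ bilinear. By Lemma \ref{lem:section}, the restriction of $F$ over $X_0$ is then isomorphic to $(x,u)\mapsto(x,u+h_0(x))$ with identity constraints.

Every object of the pre-stack defining $\wB_c$ lies over $X_0$, so we may conjugate $F$ by this isomorphism. We may thus assume that $F(x,u)=(x,u+h_0(x))$, and that the equivariance and additivity constraints of $F$ are identities. Since these constraints are natural, $F$ commutes with the action and with both laws on arrows as well. The first fact gives $F(f,a)=(f,a-h_1(f))$ for a map $h_1:X_1\to I^{-1}$, and the second says that $h_1$ is bilinear. As $F$ preserves $\nu$, targets and composition, (\ref{eq:h}) holds.

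(ii) Extend a 2-arrow to $\wB_c$. Its component at $(x,u)$ lies over $1_x$, so it is the translate of an identity arrow by a unique element $k$ of $I^{-1}$. Equivariance says that $k$ depends only on $x$. Compatibility with the two laws says that $k:X_0\to I^{-1}$ is bilinear. The component has the right target if and only if $h_0'-h_0=dk$. Naturality for $(f,a)$ reads
\[
a-h_1(f)+k(y)=a-h_1'(f)+k(x),
\]
that is, $h_1'-h_1=-\delta k$. By (\ref{eq:D}) the last two conditions mean $Dk=h'-h$. Conversely, such a $k$ defines a 2-arrow, and translations compose by addition.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{prop:C} it is enough to identify ${\cBiext}^i(\pic,\qic;\gic)$ with $\h^i(C)$ for $i=1,0,-1$.

Adding the components in $I$ defines a functor
\[
\bic_c\times_{\pic\times\qic}\bic_{c'}\longrightarrow\bic_{c+c'}.
\]
It is equivariant along the law of $\gic$ and commutes strictly with both partial laws. By (T2) it induces an equivalence of biextensions $\bic_c\wedge\bic_{c'}\to\bic_{c+c'}$. Under these equivalences the sum of $F_h$ and $F_{h'}$ is $F_{h+h'}$, and the sum of the 2-arrows given by $k$ and $k'$ is given by $k+k'$. So the three maps below are group homomorphisms.

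(a) The map $c\mapsto\bic_c$ reaches every equivalence class, by Proposition \ref{prop:objects}. By Proposition \ref{prop:arrows} (i) and the construction of $F_h$, the biextensions $\bic_c$ and $\bic_{c'}$ are equivalent if and only if $c'-c$ is a coboundary. Hence $\h^1(C)\cong{\cBiext}^1(\pic,\qic;\gic)$.

(b) Any given biextension may be replaced by some $\bic_c$. By Proposition \ref{prop:arrows}, its endomorphisms are, up to isomorphism, the $F_h$ with $Dh=0$, and $F_h\cong F_{h'}$ if and only if $h'-h$ is a coboundary. Hence $h\mapsto F_h$ gives $\h^0(C)\cong{\cBiext}^0(\pic,\qic;\gic)$.

(c) By Proposition \ref{prop:arrows} (ii), the automorphisms of any $F_h$ are the $k\in C^{-1}$ with $Dk=0$. Since $C^{-2}=0$, this gives $\h^{-1}(C)\cong{\cBiext}^{-1}(\pic,\qic;\gic)$. \qed

\end{document}
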